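\documentclass[12pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{On the Symmetric Space $\sigma$-model Kinematics\\ in Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parametrizations of a semisimple symmetric space $G/H$ of any signature
whose Cartan-Maurer form has no component along $H$ are studied. Their
existence is shown to be decided by a compact symmetric space, the core of
$G/H$. Such a gauge exists exactly when the core is locally a Lie group. It can
be chosen solvable exactly when the core is flat, and triangular exactly when
the core is a point. This determines all semisimple symmetric spaces which are
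locally isometric to Lie groups with left-invariant metrics. Whenever the gauge
exists the internal metric and the vielbein formulations of the sigma model are
related in closed form, without any normalization condition.
\end{abstract}

\section{Introduction}
The scalars of many supergravity theories take values in a symmetric space
$G/H$. When $H$ is a maximal compact subgroup the Iwasawa decomposition
identifies this space with a solvable group, whose coordinates are the dilatons
and the axions \cite{cjlp,trig}. The lagrangian can be built either from an
internal metric or from a vielbein. Y{\i}lmaz \cite{yil} compared the two
constructions in the solvable gauge, where the Cartan-Maurer form lies entirely
along the coset generators. He obtained differential transformation laws between
their fields, for Riemannian cosets and under a trace normalization condition
whose solvability he left open.

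Reduction over time produces cosets with non-compact $H$ \cite{bgm}. For the
cosets which arise in this way the Iwasawa subgroup still has open orbits, so
that the solvable gauge survives in a patch \cite{chem,cdm}. More generally the
open orbits of minimal parabolic subgroups on $G/H$ were described by Matsuki
and Rossmann \cite{mat,ross}. Their results settle when the Iwasawa subgroup can
be used, and they lead directly to the gauges which we will construct below.
They do not tell us whether some other subgroup can serve when these gauges
fail. Factorizations of $G$ by two reductive subgroups were classified by
Onishchik \cite{oni} (see also \cite{mo}), and complements of the isotropy
algebra have recently been examined for four-manifolds of neutral signature
\cite{four}. We know of no earlier criterion which covers all semisimple
symmetric spaces and all subgroups.

In this work we will give such a criterion, and thereby find the exact range of
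semisimple cosets on which the correspondence of \cite{yil} can be set up. The
main new point is the necessity of the criterion. It follows from a structure
theorem for an arbitrary subalgebra complementary to the isotropy algebra, which
is not assumed to be solvable, reductive or algebraic. The proof does not use
the list of symmetric spaces.

In section two we will define the gauges and the core, state the criterion and
construct the gauges. In section three we will prove the structure theorem,
complete the proof of the criterion and work out examples. In section four we
will show that the normalization condition of \cite{yil} has no solution, remove
it, and obtain the field transformations in integrated form.

\section{Symmetric Spaces and the Subalgebra Parametrizations}
Let $G$ be a connected real semisimple Lie group with an involution $\sigma$,
and let $H$ be the identity component of its fixed group. We write
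\begin{equation}
\f g=\f h\oplus\f q,\qquad \f q\neq0,
\end{equation}
for the $\pm1$ eigenspaces of $\sigma$. They are orthogonal for the Killing form
$B$. A superscript on a Lie algebra will denote a centralizer. An element $X$ is
called hyperbolic if $\ad X$ is diagonalizable over $\mathbb R$.

Choose any vector space complement $\f s$ of $\f h$ as the span of the coset
generators. For a local section $\nu'$ of $G\to G/H$ we decompose
\begin{equation}\label{PQ}
\nu'^{-1}d\nu'=P+Q,\qquad P\in\f s,\quad Q\in\f h .
\end{equation}
The property of the solvable gauge on which \cite{yil} rests is $Q=0$. If it
holds then $dP=-\frac12[P,P]$. Since $P$ maps each tangent space onto $\f s$,
this forces $[\f s,\f s]\subset\f s$. Conversely if $\f s$ is a subalgebra then
$\exp\f s$ provides a local section with $Q=0$. We therefore call a subalgebra
$\f s$ with
\begin{equation}\label{split}
\f g=\f h\oplus\f s
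\end{equation}
a \emph{subalgebra gauge}. It is a \emph{solvable gauge} if $\f s$ is solvable.
It is a \emph{triangular gauge} if in addition every $\ad Y$, $Y\in\f s$, has
only real eigenvalues on $\f g$. The Iwasawa gauge is triangular.

We need the following standard facts \cite{mat,ross,om}. There is a Cartan
involution $\theta$ which commutes with $\sigma$; let $\f g=\f k\oplus\f p$ be
its Cartan decomposition. If $\f a$ is a maximal abelian subspace of
$\f p\cap\f q$, then every hyperbolic element of $\f q$ is $H$-conjugate to an
element of $\f a$. The number $\dim\f a$ is the split rank of $G/H$.

The centralizer $\f g^{\f a}$ is stable under $\theta$ and $\sigma$, so the
maximality of $\f a$ gives
\begin{equation}
\f g^{\f a}\cap\f q=\f a\oplus\f y,\qquad \f y\subset\f k .
\end{equation}
The space $[\f g^{\f a}\cap\f h,\f y]$ lies in $\f g^{\f a}\cap\f q$ and is
orthogonal to $\f a$. Hence it lies in $\f y$, and
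\begin{equation}\label{core}
\f c=\f y\oplus[\f y,\f y]
\end{equation}
is an ideal of $\f g^{\f a}$ contained in $\f k$. Taking an orthogonal
complement we obtain a decomposition into ideals
\begin{equation}\label{cent}
\f g^{\f a}=\f a\oplus\f c\oplus\f e,\qquad \f e\subset\f h .
\end{equation}
We call the compact Riemannian symmetric space of the pair $(\f c,\sigma)$,
defined up to coverings, the \emph{core} of $G/H$. By \eqref{core} the centre
$\f t$ of $\f c$ lies in $\f q$, and no simple ideal of $\f c$ lies in $\f h$.
The core is locally a compact Lie group with a bi-invariant metric when $\sigma$
maps no simple ideal of $\f c$ onto itself, that is when
\begin{equation}\label{grp}
\f c=\f t\oplus\f j\oplus\sigma\f j
\end{equation}
for a semisimple ideal $\f j$, possibly zero. The core is flat when $\f c=\f t$.
It is a point when $\f c=0$, which means that the rank and the split rank of
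$G/H$ agree. Our main result is the following.

\begin{theorem}\label{main}
A semisimple symmetric space $G/H$ has
\begin{enumerate}
\item[(i)] a subalgebra gauge if and only if its core is locally a compact Lie
group;
\item[(ii)] a solvable gauge if and only if its core is flat;
\item[(iii)] a triangular gauge if and only if its core is a point.
\end{enumerate}
\end{theorem}

The conditions are sufficient by the usual parabolic construction. Let $\f n$ be
the sum of the positive root spaces of $\f a$ for some ordering. Since
$\sigma=-1$ on $\f a$ we have $\f g=\sigma\f n\oplus\f g^{\f a}\oplus\f n$.
Assuming \eqref{grp} we put
\begin{equation}\label{std}
\f s=\f d\oplus\f n,\qquad \f d=\f a\oplus\f t\oplus\f j .
\end{equation}
This is a subalgebra, as $\f d\subset\f g^{\f a}$ normalizes $\f n$. By
\eqref{cent} and \eqref{grp} the map $1-\sigma$ sends it bijectively onto
$\f q$, so \eqref{split} holds. It is solvable if $\f j=0$ and triangular if
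$\f c=0$. For $\sigma=\theta$ it is the Iwasawa gauge.

\section{The Modular Vector and the Existence of the Gauges}
Let $\f s$ be any subalgebra gauge. The Killing form pairs $\f q=\f h^\perp$
nondegenerately with $\f s$. Thus there is a unique $\xi\in\f q$ such that
\begin{equation}\label{xi}
B(\xi,Y)=\delta(Y):=\tr(\ad Y|_{\f s}),\qquad Y\in\f s .
\end{equation}
We call it the modular vector; it corresponds to the mean curvature vector of
the theory of solvmanifolds \cite{heber}. We write $\f l=\f g^\xi$.

\begin{theorem}\label{struct}
For every subalgebra gauge the following hold.
\begin{enumerate}
\item[(a)] The modular vector $\xi$ is hyperbolic.
\item[(b)] $\f l=(\f l\cap\f h)\oplus(\f l\cap\f s)$.
\item[(c)] $\sigma$ is the identity on every $\sigma$-stable simple ideal of
$\f l_\C$. If $\f s$ is solvable then $\sigma$ is the identity on $[\f l,\f l]$.
\item[(d)] If $\f n_\xi$ is the sum of the positive eigenspaces of $\ad\xi$,
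then $B(\xi,X)=\tr(\ad X|_{\f n_\xi})$ for all $X\in\f l$.
\end{enumerate}
\end{theorem}

We will realize $\xi$ as the logarithmic derivative of a relative invariant. For
invariants of Borel subgroups this is the idea behind the local structure
theorem \cite{blv,knop}. As $\f s$ is arbitrary here, we will obtain the
semisimplicity of $\xi$ from a limit of the characteristic identities of
\cite{bg,kos}. Until the end of the proof of Theorem \ref{struct} all Lie
algebras are complexified. We denote by $G_\C$ the simply connected group of
$\f g$, and by $H_\C$ and $S_\C$ its connected subgroups for $\f h$ and $\f s$.

\paragraph{The determinant of the gauge.}
Let $\Pi:\f g\to\f s$ be the projection along $\f h$ and define
\begin{equation}\label{det}
f(g)=\det\big(\Pi\circ\Ad(g^{-1})|_{\f s}\big),\qquad g\in G_\C .
\end{equation}
The connected group $H_\C$ preserves a nondegenerate form on
$\f g/\f h\cong\f q$, so it acts there with unit determinant. Therefore
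\begin{equation}\label{equiv}
f(1)=1,\qquad f(s^{-1}gh)=\det(\Ad s|_{\f s})\,f(g),\qquad
s\in S_\C,\ h\in H_\C .
\end{equation}
Let $R$ be the algebra of right $H_\C$-invariant regular functions on $G_\C$. It
has no zero divisors. Under $(XF)(g)=\frac{d}{dt}F(e^{-tX}g)|_{t=0}$ it is a
direct sum of finite dimensional irreducible $\f g$-modules. We have
$Yf=\delta(Y)f$ for $Y\in\f s$, and $(WF)(1)=0$ for $W\in\f h$, $F\in R$. Thus
$(Xf)(1)=B(\xi,X)$ for every $X\in\f g$. The Leibniz rule now gives, for fixed
$m$ and $k\to\infty$,
\begin{equation}\label{limit}
(X_1\cdots X_m f^k)(1)=k^m\,B(\xi,X_1)\cdots B(\xi,X_m)+O(k^{m-1}).
\end{equation}

Fix a Cartan subalgebra and positive roots of $\f g$, with Weyl vector $\rho$.
Let $V_\lambda$ be the irreducible module of highest weight $\lambda$, and let
$R_\lambda$ be the sum of its copies in $R$. We claim that there is a dominant
weight $\lambda$ with
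\begin{equation}\label{pure}
f^k\in R_{k\lambda}\qquad\text{for all }k\geq1 .
\end{equation}
Indeed $S_\C H_\C$ contains a neighbourhood of the identity. Hence any $F\in R$
satisfying $YF=k\delta(Y)F$ for all $Y\in\f s$ is a multiple of $f^k$. The
projections onto the spaces $R_\mu$ preserve these equations, so $f^k$ lies in a
single one of them, say $R_{\lambda_k}$. Put $\lambda=\lambda_1$. Some left
translate $\tilde f$ of $f$ has a nonzero component $f_+$ of weight $\lambda$,
and $f_+$ is a highest weight vector. The component of weight $k\lambda$ of
$\tilde f^k\in R_{\lambda_k}$ is $f_+^k$. This is a nonzero highest weight
vector, so $\lambda_k=k\lambda$.

\paragraph{Proof of (a).}
Let $\{X_a\}$ and $\{X^a\}$ be dual bases for $B$. For a finite dimensional
representation $\pi$ on a space $E$ we set
\begin{equation}
\Omega=\sum_a\pi(X_a)\otimes X^a .
\end{equation}
By \eqref{limit}, for all $e\in E$,
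\begin{equation}\label{omlim}
\lim_{k\to\infty}k^{-m}\big(\Omega^m(e\otimes f^k)\big)(1)=\pi(\xi)^m e .
\end{equation}
The partial trace $\tr_E\Omega^m$ is central in the enveloping algebra. By the
Harish-Chandra homomorphism its eigenvalue on $V_{k\lambda}$ is
$k^m\tr\pi(\lambda)^m+O(k^{m-1})$, where $B$ identifies weights with elements of
the Cartan subalgebra. Comparing with \eqref{pure} and \eqref{omlim} we find
\begin{equation}\label{spec}
\tr\pi(\xi)^m=\tr\pi(\lambda)^m\qquad\text{for all }m\geq1 .
\end{equation}
So $\pi(\xi)$ and $\pi(\lambda)$ have the same eigenvalues, with multiplicities.
In particular the eigenvalues of $\ad\xi$ are real.

To exclude a nilpotent part we take $E=V_\rho$. Let $v$ be the highest weight
vector of $V_{k\lambda}$, completed to a weight basis. A highest weight vector
of $E\otimes V_{k\lambda}$ always has a nonzero term $e\otimes v$. If $e$ has
weight $\eta$, this vector generates $V_{k\lambda+\eta}$. On that submodule
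$\Omega$ acts as the scalar
\begin{equation}
k(\lambda,\eta)+b_\eta,\qquad
b_\eta=\tfrac12\big[(\eta,\eta+2\rho)-(\rho,3\rho)\big],
\end{equation}
as one sees by writing $2\Omega$ as a difference of Casimir operators.

Suppose that $(\lambda,\eta)$ takes its largest possible value $(\lambda,\rho)$,
and let $\alpha$ be a simple root with root vector $E_\alpha$. If
$(\lambda,\alpha)>0$ then $E_\alpha e=0$ by maximality. If $(\lambda,\alpha)=0$
then $k\lambda-\alpha$ is not a weight of $V_{k\lambda}$. Applying $E_\alpha$ to
the highest weight vector and reading off the coefficient of $v$, we again get
$E_\alpha e=0$. Hence $\eta=\rho$. Consequently, if $\mathcal N$ consists of
$\rho$ and of the weights $\eta$ of $E$ with $(\lambda,\eta)<(\lambda,\rho)$,
then
\begin{equation}
\prod_{\eta\in\mathcal N}\big(\Omega-k(\lambda,\eta)-b_\eta\big)=0
\qquad\text{on }E\otimes R_{k\lambda}.
\end{equation}
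We divide by $k^{|\mathcal N|}$ and use \eqref{omlim} to obtain
\begin{equation}\label{char}
\prod_{\eta\in\mathcal N}\big(\pi(\xi)-(\lambda,\eta)\big)=0 .
\end{equation}
By \eqref{spec} the largest eigenvalue of $\pi(\xi)$ is $(\lambda,\rho)$, and it
occurs only once among the roots of \eqref{char}. Thus $\pi(\xi)$ is a scalar on
the corresponding generalized eigenspace $E_+$.

Let $\xi=\xi_s+\xi_n$ be the Jordan decomposition. We have shown that
$\pi(\xi_n)E_+=0$. The element $\xi_n$ lies in the semisimple algebra
$[\f g^{\xi_s},\f g^{\xi_s}]$, which acts on $E_+$. This action is faithful. To
see this choose a Cartan subalgebra containing $\xi_s$ and an ordering for which
$\xi_s$ is dominant. The highest weight vector of $E$ for this choice lies in
$E_+$. Its weight is regular, so no coroot annihilates it, whereas every simple
ideal of $\f g^{\xi_s}$ contains a coroot. Therefore $\xi_n=0$, which proves
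(a). In particular $\f l$ is reductive, and it is $\sigma$-stable since
$\sigma\xi=-\xi$.

\paragraph{Proof of (b).}
The form $\omega(X,X')=B(\xi,[X,X'])$ has kernel $\f l$. It vanishes on
$\f h\times\f h$ because $\xi\perp\f h$, and on $\f s\times\f s$ because
$\delta$ vanishes on $[\f s,\f s]$. Write $X\in\f l$ as $X=W+Y$ according to
\eqref{split}. Then $\omega(Y,\f s)=0$ and
$\omega(Y,\f h)=\omega(X-W,\f h)=0$. Hence $Y$ and $W$ lie in $\f l$.

\paragraph{Proof of (c).}
Let $L\subset G_\C$ be the connected subgroup of $\f l$. By (b), for $\ell\in L$
the operator in \eqref{det} preserves $\f l\cap\f s$. So we have
\begin{equation}\label{fact}
f|_L=f_1f_2,
\end{equation}
where $f_1$ and $f_2$ are its determinants on $\f l\cap\f s$ and on
$\f s/(\f l\cap\f s)$. The functional $-B(\xi,\cdot)$ vanishes on $[\f l,\f l]$,
so it integrates to a local character of $L$. By (b) and \eqref{equiv} this
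character agrees with $f$ near the identity. Analytic continuation gives
$f(\ell\ell')=f(\ell)f(\ell')$ on all of $L$. It follows that $f_1$ has no
zeros, which means
\begin{equation}\label{trans}
\f l=\Ad(\ell^{-1})(\f l\cap\f s)\oplus(\f l\cap\f h)
\qquad\text{for every }\ell\in L .
\end{equation}

Let $\tilde L$ be the universal cover of $L$. Let $S_*$ and $H_*$ be its
connected subgroups for $\f l\cap\f s$ and $\f l\cap\f h$, with their own Lie
group topologies. By \eqref{trans} all orbits of $S_*\times H_*$, acting by left
and right multiplication, are open and have discrete stabilizers. Hence there is
only one orbit. The multiplication map $S_*\times H_*\to\tilde L$ is then a
covering, and so a diffeomorphism.

Now let $\f g_1$ be a nonzero $\sigma$-stable semisimple ideal of $\f l$. Write
accordingly $\tilde L=G_1\times G_2$ and $H_*=H_1\times H_2$, and put
$S_1=S_*\cap(G_1\times H_2)$. Factorizing the elements $(g_1,1)$ shows that
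\begin{equation}\label{diffeo}
S_1\times H_1\longrightarrow G_1,\qquad (s,h)\longmapsto \mathrm{pr}_1(s)\,h,
\end{equation}
is a diffeomorphism. Thus $S_1$ and $H_1$ are connected and simply connected
complex Lie groups. The group $H_1$ is reductive, and it is nontrivial because
$-1$ is not an automorphism of $\f g_1$. Being simply connected, it is
semisimple.

We next show that $S_1$ is solvable in the two cases of (c). This is clear if
$\f s$ is solvable, and there we take $\f g_1=[\f l,\f l]$. If instead $\f g_1$
is simple we use a classical argument (cf. \cite{oni}). The rank of $\pi_3$ of a
connected complex Lie group is the number of simple ideals of its Levi factor.
By \eqref{diffeo} the ranks for $S_1$ and $H_1$ add up to one. The rank for
$H_1$ is positive, so $S_1$ is solvable.

A simply connected solvable group is contractible, so in both cases $H_1$ and
$G_1$ are homotopy equivalent. The top nonvanishing homology of a complex
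semisimple group lies in the degree equal to its complex dimension. Hence
$H_1=G_1$, which proves (c).

\paragraph{Proof of (d).}
Take bases $\{Y_m\}$ of $\f s$ and $\{W_i\}$ of $\f h$, and let $\{Y^m,W^i\}$ be
the dual basis of $\f g$. Then $\xi=\sum\delta(Y_m)Y^m$. Consider
\begin{equation}
\zeta=\sum_i[W^i,W_i]=\sum_m[Y_m,Y^m],
\end{equation}
where the two sums agree since $\sum[X^a,X_a]=0$. The first gives
$B(\zeta,W)=-\tr(\ad W|_{\f h})=0$ for $W\in\f h$. The second gives
$B(\zeta,Y)=\delta(Y)$ for $Y\in\f s$. Thus $\zeta=\xi$. We apply the Casimir
operator $\sum Y^mY_m+\sum W^iW_i$ to $f$ and evaluate at the identity. Since
$(W_iW^if)(1)=0$ we get
\begin{equation}
(\lambda,\lambda+2\rho)=B(\xi,\xi)+B(\xi,\zeta)=2B(\xi,\xi).
\end{equation}
By \eqref{spec} for the adjoint representation, $B(\xi,\xi)=(\lambda,\lambda)$
and $(\lambda,2\rho)=\tr(\ad\xi|_{\f n_\xi})$. Therefore
\begin{equation}\label{norm}
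B(\xi,\xi)=\tr(\ad\xi|_{\f n_\xi}).
\end{equation}

For $Z$ in the centre of $\f l$ we have $f_1(e^{-Z})=1$, so that
$f_2(e^{-Z})=e^{B(\xi,Z)}$. Expand the determinant $f_2$ by the Cauchy-Binet
formula in a weight basis of $\f g/\f l$. This writes $f_2(e^{-Z})$ as a linear
combination of exponentials $e^{\beta(Z)}$, where each $\beta$ is the sum of the
weights of a subset of the basis. Distinct exponentials are linearly
independent, so $B(\xi,\cdot)$ equals one such $\beta$ on the centre. Now
$\ad\xi$ has no zero eigenvalue on $\f g/\f l$. By \eqref{norm} the subset must
therefore be the one which spans $\f n_\xi$. This proves (d) on the centre. Both
sides of (d) vanish on $[\f l,\f l]$, so the proof of Theorem \ref{struct} is
complete.

\paragraph{Necessity in Theorem \ref{main}.}
We return to the real algebras. By (a), after conjugating $\f s$ by an element
of $H$ we may assume that $\xi\in\f a$. Then $\f g^{\f a}$ is the centralizer of
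$\f a$ in $\f l$. By (c) there is a decomposition into ideals
\begin{equation}
\f l_\C=\f z\oplus\f l_0\oplus\f i\oplus\sigma\f i,
\end{equation}
where $\f z$ is the centre and $\f l_0\subset\f h_\C$. As
$[\f a,\f l_0]\subset\f l_0\cap\f q_\C=0$, we obtain
\begin{equation}
\f g^{\f a}_\C=\f z\oplus\f l_0\oplus\f i^{\f a}\oplus\sigma(\f i^{\f a}).
\end{equation}
A simple ideal of this algebra lies in one summand. If it is $\sigma$-stable it
lies in $\f l_0$, hence in $\f h_\C$. The simple ideals of the compact algebra
$\f c$ remain simple after complexification, and none of them lies in $\f h$. So
none of them is $\sigma$-stable, which proves (i).

If $\f s$ is solvable then (c) shows that $\f l\cap\f q$ is central in $\f l$.
Hence $\f l=\f g^{\f a}$ and $\f y$ is abelian, which proves (ii).

Finally let $\f s$ be triangular and $Z\in\f y$. By (b) there is
$Y\in\f l\cap\f s$ with $Y-Z\in\f h$, so that $B(Y,Z)=B(Z,Z)$. The operators
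$\ad Y$ and $\ad Z$ commute. The first has real eigenvalues and the second has
imaginary ones, so the real number $B(Y,Z)$ is zero. Since $B$ is definite on
$\f k$ we get $Z=0$. This proves (iii) and completes the proof of Theorem
\ref{main}.

\paragraph{Consequences and examples.}
For a solvable gauge we have found $\f l=\f g^{\f a}$. So (d) says that $\xi$ is
conjugate to the sum of the positive roots of $\f a$, counted with multiplicity,
for some ordering. Every solvable gauge thus has the same modular vector as one
of the gauges \eqref{std}, up to conjugation by $H$.

Suppose that $\f h$ contains no nonzero ideal of $\f g$, and give $G/H$ an
invariant metric. Then $\f g$ is the algebra of all local Killing fields,
because a derivation of the triple system $\f q$ extends to a derivation of
$\f g$, which is inner. The right-invariant vector fields of a Lie group with a
left-invariant metric are Killing fields which form a frame. Hence a local
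isometry with such a group yields a subalgebra gauge, and the converse holds by
pulling back the metric. We conclude that \emph{a semisimple symmetric space is
locally isometric to a Lie group with a left-invariant metric if and only if its
core is locally a compact Lie group. The group can be taken solvable if and only
if the core is flat.}

The core is easily located. Extend $\f a$ to a maximal abelian subspace $\f a_0$
of $\f p$, and let $\f m_0=\f k^{\f a_0}$, which is the paint algebra of
\cite{fgr}. We have $[\f a_0,\f c]\subset\f c\cap\f p=0$ and
$\f m_0\subset\f g^{\f a}$, so $\f c$ is an ideal of $\f m_0$. If $\f m_0$ is
abelian, that is if $\f g$ is quasi-split, every symmetric space of $G$ has a
solvable gauge. If $\f m_0$ is simple then $\f c$ is zero or simple, so a
subalgebra gauge exists only when the rank equals the split rank. This applies
to $F_{4(-20)}$, $E_{6(-26)}$, $E_{7(-25)}$ and $E_{8(-24)}$, for which $\f m_0$
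is $\f{so}(7)$ or $\f{so}(8)$. For instance $E_{8(-24)}/SO(12,4)$ has rank eight
and split rank at most four, so it has no subalgebra gauge.

As a family in which all four possibilities occur we take the Grassmannians
\begin{equation}\label{grass}
\frac{SO(p_1+p_2,\,q_1+q_2)}{SO(p_1,q_1)\times SO(p_2,q_2)},\qquad
N=(p_1-q_2)(p_2-q_1).
\end{equation}
Here $\f q=\mathrm{Hom}(V_1,V_2)$, where $V_i$ has signature $(p_i,q_i)$. The
space $\f a$ is spanned by the boosts in $\min(p_1,q_2)+\min(q_1,p_2)$ mutually
orthogonal planes. Each plane is spanned by a unit vector of $V_1$ and a unit
vector of $V_2$ of opposite sign. If $V_i^0\subset V_i$ is the part orthogonal
to these planes, then
$\f g^{\f a}\cap\f q=\f a\oplus\mathrm{Hom}(V_1^0,V_2^0)$. For $N\leq0$ one of
the $V_i^0$ is zero. For $N>0$ they are definite of the same sign, with
dimensions $m=|p_1-q_2|$ and $n=|p_2-q_1|$, and the core is
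$SO(m+n)/SO(m)\times SO(n)$. The algebra $\f{so}(m+n)$ is simple unless $m+n$ is
$2$ or $4$. For $m+n=4$ its two ideals are exchanged by $\sigma$ exactly when
$mn=3$. Theorem \ref{main} therefore gives
\begin{center}
\begin{tabular}{lll}
\hline
$N$ & core & gauges\\
\hline
$N\leq0$ & point & triangular\\
$N=1$ & $S^1$ & solvable, but none triangular\\
$N=3$ & $S^3$ & subalgebra, but none solvable\\
$N=2$ or $N\geq4$ & not a group & none\\
\hline
\end{tabular}
\end{center}
For the complex and quaternionic Grassmannians the same computation gives
$\f c=\f{su}(m+n)$ and $\f c=\f{sp}(m+n)$ when $N>0$. These are simple, so a
gauge exists exactly when $N\leq0$.

\section{Normalization Conditions and the Duality Transformations}
Let $\f s$ be a subalgebra gauge with basis $\{T_m\}$, and let $\nu(x)$ take
values in its connected subgroup $S\subset G$. We put $g^\#=\sigma(g)^{-1}$ on
$G$ and $X^\#=-\sigma X$ on $\f g$. Traces are taken in any representation whose
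trace form is nondegenerate and $\sigma$-invariant, for example the adjoint one.
The internal metric formulation is
\begin{equation}
\mathcal L_1=\frac c4\tr(\ast d\mathcal M^{-1}\wedge d\mathcal M),\qquad
\mathcal M=\nu^\#\nu .
\end{equation}
With $\mathcal G=d\nu\,\nu^{-1}=\mathcal G^mT_m$ we have
$\mathcal M^{-1}d\mathcal M=\nu^{-1}(\mathcal G+\mathcal G^\#)\nu$. Hence
\begin{equation}\label{L1}
\mathcal L_1=-c\,\gamma_{mn}\ast\mathcal G^m\wedge\mathcal G^n,\qquad
\gamma_{mn}=\tfrac14\tr\big((T_m+T_m^\#)(T_n+T_n^\#)\big).
\end{equation}
The form $\gamma$ is nondegenerate, since $T\mapsto T+T^\#$ maps $\f s$
bijectively onto $\f q$.

In \cite{yil} the vielbein lagrangian is $c'\tr(\ast P\wedge P)$, with the trace
taken in a second representation. The normalization condition imposed there is
equivalent to
\begin{equation}\label{old}
\big(\tr(T_mT_n)\big)_2=-\frac{c}{c'}\,\gamma_{mn}.
\end{equation}
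For $c\neq0$ this has no solution in any solvable gauge and any finite
dimensional representation of $\f s$. By Lie's theorem $[\f s,\f s]$ lies in the
kernel of the left hand side, so \eqref{old} would make $\f s$ abelian. Then
$\xi=0$ and $\f l=\f g$, and Theorem \ref{struct}(c) would give $\f q=0$.

The condition becomes unnecessary if the vielbein is projected onto $\f q$
before the trace is taken, as is customary in supergravity \cite{trig}. For
$P=\nu'^{-1}d\nu'=P^mT_m$ this gives
\begin{equation}\label{L2}
\mathcal L_2=-c\,\gamma_{mn}\ast P^m\wedge P^n .
\end{equation}
The substitution $\nu'=\nu^{-1}$, which is the sign reversal of exponential
coordinates used in \cite{yil}, yields
\begin{equation}\label{corr}
P=-\mathcal G,\qquad \mathcal L_1=\mathcal L_2,\qquad
\mathcal M=(\nu'\nu'^\#)^{-1}
\end{equation}
on the whole of $S$. The last identity is an identity in $G$. It therefore
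carries over every matter coupling built from $\mathcal M$, in any
representation, without the assumptions $G=O(m,n)$ and $\nu^T=\nu$ of
\cite{yil}.

In the gauge \eqref{std} every element of $S$ is uniquely of the form
$\nu=u\,e^\chi$, where $u$ lies in the connected subgroup of $\f d$ and
$\chi\in\f n$. Writing also $\nu'=u'e^{\chi'}$ and using
$e^{-\chi}u^{-1}=u^{-1}e^{-\Ad(u)\chi}$, we find the transformation law
\begin{equation}\label{law}
u'=u^{-1},\qquad \chi'=-\Ad(u)\chi .
\end{equation}
For a flat core $u=e^{\phi/2}$ with $\phi\in\f a\oplus\f t$, and \eqref{law}
reads $\phi'=-\phi$, $\chi'=-e^{\frac12\ad\phi}\chi$. The components of $\phi$
along $\f t$ rotate the axions instead of rescaling them. When the core is a
point we obtain, in a basis of root vectors,
\begin{equation}
\phi'^i=-\phi^i,\qquad
\chi'^\beta=-e^{\frac12\beta_i\phi^i}\chi^\beta .
\end{equation}
For $\sigma=\theta$ this is a global solution of the differential transformation
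laws of \cite{yil}, which are the components of $P=-\mathcal G$.

\section{Conclusion}
We have determined all semisimple symmetric spaces, of any signature, which
admit a coset parametrization with $Q=0$. They are those whose core is locally a
compact Lie group. The solvable and the triangular parametrizations correspond
to a flat and to a trivial core. On all of these spaces the two formulations of
the sigma model are related by \eqref{corr} and \eqref{law}. On every other
semisimple symmetric space no choice of coset generators and of coset
representatives removes $Q$, even locally. We have also answered in the negative
the question of \cite{yil} on representations which obey its normalization
condition, and we have seen that the correspondence does not need them.

The gauges considered here are local. The orbit of $S$ through the base point is
the connected component of $\{f\neq0\}$ containing that point, and it need not
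be all of $G/H$. Theorem \ref{struct} constrains every gauge, but we have not
listed all gauges of a given space up to conjugacy. Symmetric spaces whose
transvection group is not semisimple lie outside our argument, which uses
complete reducibility in \eqref{pure}.

\end{document}
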